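\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Strong order properties of locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah and Usvyatsov showed that the class of all groups has $\SOP_3$ and is $\NSOP_4$. We determine the position of the class of locally finite groups in the same hierarchy: it has $\SOP_4$ and is $\NSOP_5$. More precisely, for real $r\geq 3$ it has $\SOP_r$ if and only if $r\leq 4$.

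For the lower bound, we give a quantifier-free formula that has chains of every length in locally finite $p$-groups, and each of whose $4$-cycles generates a group containing $C_p*C_p$. So the periodic groups, the amenable groups and the groups without non-abelian free subgroups have $\SOP_4$ as well. For the upper bound, we close a long chain up into a cycle inside an acylindrical amalgam of two virtually free groups, and pass to a finite quotient by Wise's quasiconvex hierarchy theorem.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Classification theory} measures the complexity of a class of structures by the configurations that formulas can form in its members. To grade the unstable theories that do not define an order, Shelah (\cite{She96}) introduces the \textit{strong order properties} $\SOP_n$, which ask how long a relation with infinite chains can avoid closing up into a cycle. The first two of these properties have substantial consequences. By Mutchnik (\cite{Mut2}) and Chernikov (\cite{Che26}), $\SOP_3$ coincides with the tree properties $\SOP_1$ and $\SOP_2$, and by \cite{She96}, $\SOP_4$ rules out universal models in many cardinals.

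The definition applies to classes that are not elementary. There compactness is unavailable, so one asks for chains of every length, as in Shelah's treatment of universal classes in \cite{She16}. For elementary classes, this is the same as asking for an infinite chain.

\begin{definition}\label{def:sop}
Let $R(x,y)$ be a relation between finite tuples of the same length. A \emph{chain} of length $\lambda$ is a sequence $(a_\alpha)_{\alpha<\lambda}$ with $R(a_\alpha,a_\beta)$ whenever $\alpha<\beta$. An \emph{$n$-cycle} is a sequence $(b_i)_{i\in\Z/n}$ with $R(b_i,b_{i+1})$ for all $i$.

For $n\geq3$, a class $\mathcal K$ of groups has $\SOP_n$ if there is an existential formula $\varphi(x,y)$ such that
\begin{itemize}
\item for every cardinal $\lambda$, some member of $\mathcal K$ contains a $\varphi$-chain of length $\lambda$, and
\item no member of $\mathcal K$ contains an $n$-cycle for $\varphi$.
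\end{itemize}
If there is no such formula, $\mathcal K$ is $\NSOP_n$.
\end{definition}

Shelah and Usvyatsov (\cite{SU06}) locate two classical classes in this hierarchy. Banach spaces, in the appropriate formalism, have $\SOP_n$ for every $n$, while groups have $\SOP_3$ and are $\NSOP_4$. Further algebraic examples at the level of groups were found by Johnson and Ye (\cite{JY}) among fields, and by d'Elb\'ee, M\"uller, Ramsey and Siniora (\cite{DMRS}) among nilpotent groups and Lie algebras. The examples we know at the higher finite levels are of a different kind. The level is written into their definition, as a bound on the lengths of forbidden cycles or on the diameter of a metric space.

In this article we consider the class $\mathcal K_{\mathrm{lf}}$ of \textit{locally finite} groups, those whose finitely generated subgroups are finite. Following Hall (\cite{Hal59}), Macintyre and Shelah (\cite{MS76}), and Grossberg and Shelah (\cite{GS83}), it has been a standard test case for non-elementary model theory. In \cite{She16}, Shelah obtains non-universality results for groups and for locally finite groups from the \textit{olive property}, a substitute for $\SOP_4$ that is compatible with $\NSOP_4$. Rzepecki (\cite{Rze24}) studies the full first-order theory of Hall's universal group, which is straightly maximal, and so lies above the whole hierarchy. To our knowledge, the position of $\mathcal K_{\mathrm{lf}}$ itself has not been determined: it was not known whether it has $\SOP_4$, or whether it is $\NSOP_n$ for any $n$. We answer both questions.

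\begin{theorem}\label{thm:main}
The class of locally finite groups has $\SOP_4$ and is $\NSOP_5$. More precisely, for a real number $r\geq3$, it has $\SOP_r$ if and only if $r\leq4$.
\end{theorem}

The properties $\SOP_r$ for real $r$ are those of Mutchnik (\cite{Mut25}), and we recall them in Definition \ref{def:real}.

Both halves of the theorem concern finite groups amalgamated around a cycle. Such an amalgam with four sides need not embed in a finite group, as Hsu and Wise showed (\cite{HW99}). This does not by itself give $\SOP_4$, because we need a square whose relations can also be realized along an arbitrarily long chain in a locally finite group. We use a square of four abelian $p$-groups, each acting on the next. Along a chain, these actions can be realized by iterated induced modules. Around a square, they force one of two specified elements into a specified subgroup, unless a free product $C_p*C_p$ is present. The proof of this last point is a version of Wise's non-separability argument for complete square complexes (\cite{Wis07}), in the automaton form given to it by Bondarenko and Kivva (\cite{BK}).

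With five or more sides, negative curvature appears. Wise (\cite{Wis02}) proved the residual finiteness needed for polygons with at least six sides, and for pentagons it follows from the theorems of Agol (\cite{Ago13}) and Wise (\cite{Wis21}). For $4<r<5$ we have to treat circles of finite groups whose consecutive members overlap over long ranges. We cut such a circle into two arcs. The subgroup along which the arcs are glued need not be malnormal on either side, but we show that the overlaps on the two sides constrain each other enough to make the splitting acylindrical.

Section 2 contains the definitions and the results from geometric group theory that we quote. In Section 3 we prove the lower bound (Theorem \ref{thm:sop4}). In Section 4 we prove the embedding result for circles of finite groups (Proposition \ref{prop:circle}) and the upper bound (Theorem \ref{thm:cycles}). Section 4.1 extends the upper bound to arbitrary invariant relations, and compares some other classes of groups.

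\section{Definitions and background}

We begin with the refinement of Definition \ref{def:sop} to real parameters. We take the finitary form of the definition in \cite{Mut25}.

\begin{definition}\label{def:real}
For positive integers $N,k$, an \emph{$(N,k)$-cycle} for a relation $R$ is a sequence $(b_i)_{i\in\Z/N}$ with $R(b_i,b_{i+j})$ for all $i$ and all $1\leq j\leq k$.

Let $r\geq3$ be real. A class $\mathcal K$ of groups is $\NSOP_r$ if, whenever an existential formula has chains of every length in members of $\mathcal K$, and $N/k\geq r$, the formula has an $(N,k)$-cycle in some member of $\mathcal K$. If this fails, $\mathcal K$ has $\SOP_r$.
\end{definition}

An $(n,1)$-cycle is an $n$-cycle. So to prove Theorem \ref{thm:main}, in the sense of either definition, it suffices to find a formula with chains of every length and no $4$-cycle, and to show that chains of every length give $(N,k)$-cycles whenever $N>4k$.

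\begin{notation}
For finite tuples $a,b$ from possibly different groups, we write $a\equiv b$ if $a\mapsto b$ extends to an isomorphism $\langle a\rangle\to\langle b\rangle$. The tuples that generate finite groups fall into countably many $\equiv$-classes. We write $C_p$ for the cyclic group of order $p$, and $\F_p$ for the field with $p$ elements.
\end{notation}

\subsection{Amalgams of virtually free groups}

We use Bass--Serre theory freely (\cite{Ser80}). In particular, the fundamental group of a finite graph of finite groups is finitely generated and virtually free. Such a group is hyperbolic and residually finite, its finitely generated subgroups are quasiconvex, and each of its infinite subgroups has an element of infinite order.

A subgroup $H\leq G$ has \emph{finite height} if there is an $n$ such that $\bigcap_{i<n}g_iHg_i^{-1}$ is finite whenever the cosets $g_0H,\dots,g_{n-1}H$ are distinct. We quote the following four results.

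\begin{fact}\label{fact:ggt}
Let $G=L*_HL'$, where $L,L'$ are finitely generated virtually free groups and $H$ is finitely generated.
\begin{enumerate}
\item \emph{(Gitik, Mitra, Rips and Sageev, \cite{GMRS}.)} $H$ has finite height in $L$ and in $L'$.
\item \emph{(Bestvina and Feighn, \cite{BF92}; in this form, \cite[Theorem 0.1]{Dah03} with no parabolic subgroups.)} If, for some $n$, every segment with $n$ edges in the Bass--Serre tree has finite pointwise stabilizer, then $G$ is hyperbolic.
\item \emph{(Mitra, \cite{Mit04}.)} If $G$ is hyperbolic and $H$ has finite height in $G$, then $H$ is quasiconvex in $G$.
\item \emph{(Wise, \cite[Theorem 13.3]{Wis21}; see also \cite[Theorem 10.2]{AGM}.)} If $G$ is hyperbolic and $H$ is quasiconvex in $G$, then $G$ is virtually special, and hence residually finite by \cite{HW08}.
\end{enumerate}
\end{fact}

They will be used only through the following consequence.

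\begin{lemma}\label{lem:rf}
Let $G=L*_HL'$ be as in Fact \ref{fact:ggt}. Suppose that $H\cap xHx^{-1}\cap yHy^{-1}$ is finite for all $x\in L\setminus H$ and $y\in L'\setminus H$. Then $G$ is residually finite.
\end{lemma}

\begin{proof}
The hypothesis says that every segment with three edges in the Bass--Serre tree has finite pointwise stabilizer. So $G$ is hyperbolic by (2).

The cosets of $H$ in $G$ are the edges of the tree. If an infinite subgroup fixes a set of edges, then it fixes their convex hull. This hull contains no segment with three edges, so all of its edges have a vertex in common. By (1), the number of these edges is bounded independently of the subgroup. Thus $H$ has finite height in $G$, and (3) and (4) apply.
\end{proof}

\section{$\SOP_4$ in the absence of free products}

Fix a prime $p$. The goal of this section is the following.

\begin{theorem}\label{thm:sop4}
There is a quantifier-free formula $\varphi(x,x')$ in the language of groups such that
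\begin{enumerate}
\item for every cardinal $\lambda$, some locally finite $p$-group contains a $\varphi$-chain of length $\lambda$, and
\item every group containing a $4$-cycle for $\varphi$ has a subgroup isomorphic to $C_p*C_p$.
\end{enumerate}
In particular, $\mathcal K_{\mathrm{lf}}$ has $\SOP_4$.
\end{theorem}

The formula will be assembled from four copies of one relation between pairs.

\begin{definition}
Let $\rho(c,e;c',e')$ be the formula saying that
\begin{itemize}
\item each of $c,e,c',e'$ has $p$-th power $1$,
\item any two of them commute, except possibly $c$ and $e'$, and
\item $ce'c^{-1}=e'c'$.
\end{itemize}
\end{definition}

We first see what this relation forces around a square.

\begin{lemma}\label{lem:square}
Let $c_i,e_i$, for $i\in\Z/4$, be elements of a group with $\rho(c_i,e_i;c_{i+1},e_{i+1})$ for all $i$. Let $H=\langle c_1,e_1,c_3,e_3\rangle$. If neither $c_0$ nor $c_2$ belongs to $H$, then $\langle e_0,e_2\rangle\cong C_p*C_p$.
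\end{lemma}

\begin{proof}
For $\varepsilon,\beta\in\F_p$, write $x_i(\varepsilon,\beta)=e_i^{\varepsilon}c_i^{\beta}$. The relation $\rho$ gives
\begin{equation}\label{eq:exchange}
x_i(\varepsilon,\beta)\,x_{i+1}(\varepsilon',\beta')
=x_{i+1}(\varepsilon',\beta'+\beta\varepsilon')\,x_i(\varepsilon,\beta).
\end{equation}
Suppose that the natural map $C_p*C_p\to\langle e_0,e_2\rangle$ is not injective. Then
$e_{i_1}^{\varepsilon_1}\cdots e_{i_n}^{\varepsilon_n}=1$
for some $n\geq1$, some nonzero $\varepsilon_1,\dots,\varepsilon_n\in\F_p$, and some $i_1,\dots,i_n$ alternating between $0$ and $2$. For $\beta\in\F_p^n$, define
\[
w(\beta)=x_{i_1}(\varepsilon_1,\beta_1)\cdots x_{i_n}(\varepsilon_n,\beta_n),
\]
and let $\Omega=\{\beta\in\F_p^n:w(\beta)\in H\}$. Then $0\in\Omega$. We will show that $\Omega=\F_p^n$. This suffices, since then $c_{i_1}=c_{i_1}w(0)=w(1,0,\dots,0)\in H$.

For $i\in\{0,2\}$, define a vector $u_i\in\F_p^n$ and a linear map $M_i$ on $\F_p^n$ by
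\[
(u_i)_j=\varepsilon_j,\qquad
(M_i\beta)_j=\varepsilon_j\sum_{l<j,\ i_l\neq i}\beta_l
\qquad\text{if }i_j=i,
\]
and by $(u_i)_j=(M_i\beta)_j=0$ if $i_j\neq i$. As $M_i$ is strictly triangular, for each $s\in\F_p$ the map
\[
f_{i,s}(\beta)=\beta-M_i\beta+su_i
\]
is a bijection of $\F_p^n$.

\begin{claim}
For $i\in\{0,2\}$ and $s\in\F_p$, we have $f_{i,s}(\Omega)=\Omega$.
\end{claim}

\begin{proof}[Proof of claim]
Let $y(s)=x_{i-1}(1,s)$, an element of $H$. By \eqref{eq:exchange}, for $\varepsilon,b\in\F_p$,
\[
y(s)\,x_i(\varepsilon,b)=x_i(\varepsilon,b+s\varepsilon)\,y(s),
\qquad
y(s)\,x_{i-2}(\varepsilon,b)=x_{i-2}(\varepsilon,b)\,y(s-b).
\]
Use these identities to move $y(s)$ through $w(\beta)$ from left to right. On reaching the $j$-th letter, its parameter has become $s-\sum_{l<j,\ i_l\neq i}\beta_l$. Therefore
\[
y(s)\,w(\beta)=w(f_{i,s}(\beta))\,y(s')
\]
for some $s'\in\F_p$. So $f_{i,s}$ maps the finite set $\Omega$ injectively into itself.
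\end{proof}

Let $U$ be the subspace $\{u\in\F_p^n:\Omega+u=\Omega\}$. The map $f_{i,1}f_{i,0}^{-1}$ is translation by $u_i$, so $u_i\in U$. The linear bijection $f_{i,0}=1-M_i$ preserves $\Omega$, so it preserves $U$, and hence $M_iU\subseteq U$.

The first coordinate of $u_{i_1}$ is nonzero. Suppose that $u\in U$ has its first nonzero coordinate, say $t$, in position $j<n$. Then $M_{i_{j+1}}u\in U$ vanishes in positions $1,\dots,j$, and has the nonzero value $\varepsilon_{j+1}t$ in position $j+1$, because $i_j\neq i_{j+1}$. By induction $U$ contains a triangular basis, so $U=\F_p^n$. Since $0\in\Omega$, it follows that $\Omega=\F_p^n$.
\end{proof}

Next we unwind the square. We take many copies of each of the four pairs, and impose $\rho$ only from earlier copies to later ones. This device goes back to Shelah (\cite{She96}) and Malliaris (\cite{Mal10}), and is called a \textit{helix} in \cite{Mut25}. Every ordinal is uniquely of the form $4\cdot\xi+i$ with $i<4$, and we call $i\in\Z/4$ its \emph{color}.

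\begin{lemma}\label{lem:helix}
For every ordinal $\delta$, there is a locally finite $p$-group with elements $z$ and $c_\alpha,e_\alpha$, for $\alpha<\delta$, such that
\begin{enumerate}
\item $\rho(c_\beta,e_\beta;c_\alpha,e_\alpha)$ holds whenever $\beta<\alpha$, $\beta$ has color $i-1$ and $\alpha$ has color $i$,
\item $z$ commutes with $c_\alpha$ and $e_\alpha$ when $\alpha$ has odd color, and
\item $z$ does not commute with $c_\alpha$ when $\alpha$ has even color.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct an increasing continuous sequence of locally finite $p$-groups $G_\alpha$, for $\alpha\leq\delta$, where $c_\alpha,e_\alpha$ are commuting elements of order $p$ in $G_{\alpha+1}$. Write
\[
P_i^\alpha=\langle c_\beta,e_\beta:\beta<\alpha\text{ has color }i\rangle,
\quad Q_{\mathrm{ev}}^\alpha=\langle P_0^\alpha,P_2^\alpha\rangle,
\quad Q_{\mathrm{odd}}^\alpha=\langle P_1^\alpha,P_3^\alpha\rangle.
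\]
We maintain the following two conditions.
\begin{itemize}
\item[(a)] For each $i$, there is a homomorphism $h_i^\alpha:P_i^\alpha\to(\F_p,+)$ sending each of the generators $c_\beta$ to $1$ and each of the generators $e_\beta$ to $0$.
\item[(b)] $Q_{\mathrm{ev}}^\alpha\cap Q_{\mathrm{odd}}^\alpha=1$.
\end{itemize}
Let $G_0$ be trivial. Both conditions pass to unions at limit stages, since the maps in (a) are determined by their values on generators.

Suppose that $G_\alpha$ is given and that $\alpha$ has color $i$. Let $A$ be an $\F_p$-vector space with basis $c,e$, and let $g\in P_{i-1}^\alpha$ act on it by
\[
g\cdot c=c,\qquad g\cdot e=e+h_{i-1}^\alpha(g)c.
\]
Let $M$ be the induced $G_\alpha$-module. It is the direct sum of the translates $gA$, one for each coset $gP_{i-1}^\alpha$. Put $G_{\alpha+1}=M\rtimes G_\alpha$, and let $c_\alpha,e_\alpha$ be the elements $c,e$ of $A\subseteq M$. The definition of the action gives (1) for $\alpha$. A finite subset of $G_{\alpha+1}$ lies in $M_1\rtimes F$ for some finite $F\leq G_\alpha$ and some finitely generated $\F_p[F]$-submodule $M_1$ of $M$. So $G_{\alpha+1}$ is a locally finite $p$-group.

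In (a), only the color $i$ needs attention. We have $P_i^{\alpha+1}=M_0\rtimes P_i^\alpha$, where $M_0=\sum_{g\in P_i^\alpha}gA$. By (b), $P_i^\alpha\cap P_{i-1}^\alpha=1$. So distinct elements of $P_i^\alpha$ lie in distinct cosets of $P_{i-1}^\alpha$, and the vectors $g\cdot c$ and $g\cdot e$, for $g\in P_i^\alpha$, form a basis of $M_0$. The linear functional $\ell$ with $\ell(g\cdot c)=1$ and $\ell(g\cdot e)=0$ is $P_i^\alpha$-invariant. Hence $(m,g)\mapsto\ell(m)+h_i^\alpha(g)$ is the required homomorphism.

For (b), one of $Q_{\mathrm{ev}}^{\alpha+1}$ and $Q_{\mathrm{odd}}^{\alpha+1}$ is contained in $G_\alpha$. So the retraction $G_{\alpha+1}\to G_\alpha$ fixes their intersection pointwise. It also kills $c_\alpha$ and $e_\alpha$, so it maps this intersection into $Q_{\mathrm{ev}}^\alpha\cap Q_{\mathrm{odd}}^\alpha=1$. This completes the construction of $G_\delta$.

Finally, let $Q=Q_{\mathrm{odd}}^\delta$, and form $\F_p[G_\delta/Q]\rtimes G_\delta$ from the permutation module on the cosets of $Q$. This is again a locally finite $p$-group. Let $z$ be the basis vector given by the coset $Q$. An element of $G_\delta$ commutes with $z$ exactly when it lies in $Q$. This gives (2), and (3) follows from (b) because $c_\alpha\neq1$.
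\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sop4}]
Let $x=((c_i,e_i)_{i\in\Z/4},z)$ be a tuple of nine variables, and let $x'$ be a primed copy of it. Let $\varphi(x,x')$ say that
\begin{itemize}
\item $\rho(c_i,e_i;c'_{i+1},e'_{i+1})$ holds for each $i\in\Z/4$,
\item $z=z'$, and
\item $z$ commutes with $c_1,e_1,c_3,e_3$, and with neither $c_0$ nor $c_2$.
\end{itemize}
In the group given by Lemma \ref{lem:helix} for $\delta=4\cdot\lambda$, the tuples
$((c_{4\cdot\xi+i},e_{4\cdot\xi+i})_{i<4},z)$, for $\xi<\lambda$, form a $\varphi$-chain. This proves (1).

For (2), let $(b_i)_{i\in\Z/4}$ be a $4$-cycle, and let $(c_i,e_i)$ be the $i$-th pair of $b_i$. Then $\rho(c_i,e_i;c_{i+1},e_{i+1})$ holds for all $i$. The common last coordinate $z$ of the $b_i$ centralizes $\langle c_1,e_1,c_3,e_3\rangle$, so this subgroup contains neither $c_0$ nor $c_2$. Now apply Lemma \ref{lem:square}.

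Since $C_p*C_p$ is finitely generated and infinite, no locally finite group contains a $4$-cycle for $\varphi$.
\end{proof}

\section{Circles of finite groups and the upper bound}

We now show that every cycle of ratio greater than $4$ can be formed in a finite group. The statement does not refer to a formula.

\begin{theorem}\label{thm:cycles}
Let $N>4k$ be positive integers, and let $(a_\alpha)_{\alpha<\lambda}$ be a sequence of finite tuples of the same length in a locally finite group. Suppose that $\lambda$ is a cardinal greater than $\beth_{2k-1}$, or that $k=1$ and $\lambda$ is uncountable. Then there are $\alpha<\beta<\lambda$, and tuples $(b_i)_{i\in\Z/N}$ in a finite group, such that
\[
b_ib_{i+j}\equiv a_\alpha a_\beta\qquad\text{for all }i\in\Z/N\text{ and }1\leq j\leq k.
\]
\end{theorem}

We isolate the amalgamation problem involved.

\begin{definition}
A \emph{circle of finite groups} of length $N$ consists of finite groups $V_i$ and $E_i$, for $i\in\Z/N$, with embeddings $V_i\hookleftarrow E_i\hookrightarrow V_{i+1}$, and a group $D$ embedded in every $E_i$. We require that the two resulting embeddings of $D$ in each $V_i$ agree, and we regard $D$ as a subgroup of all these groups.

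A \emph{run} of length $n$ is a sequence of elements $g_j\in E_j$, for $i\leq j<i+n$, such that any two consecutive terms $g_{j-1},g_j$ have the same image in $V_j$. If one term of a run lies in $D$, then all of them do. The circle has \emph{width at most $k$} if every run of length $k+1$ lies in $D$.

A \emph{completion} of the circle is a group $F$ with embeddings $V_i\hookrightarrow F$, such that for each $i$ the embeddings of $V_i$ and $V_{i+1}$ agree on $E_i$.
\end{definition}

\begin{prop}\label{prop:circle}
A circle of finite groups of length $N$ and width at most $k$, where $k\geq1$ and $N>4k$, has a finite completion.
\end{prop}

For $k=1$ this is a statement about polygons of finite groups, and it follows from the results of Wise and Agol mentioned in the introduction. The proof below covers all $k$ at once.

\begin{proof}
Let $m=2k$, so that both $m$ and $N-m$ are at least $2k$. Cut the circle at $E_0$ and $E_m$, and form the virtually free groups
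\[
L=V_1*_{E_1}V_2*_{E_2}\cdots*_{E_{m-1}}V_m,
\qquad
L'=V_{m+1}*_{E_{m+1}}\cdots*_{E_{N-1}}V_N.
\]
Each of them contains $E_0$ and $E_m$. So for $H=E_0*_DE_m$ there are natural homomorphisms $H\to L$ and $H\to L'$. We will show that they are injective, and that Lemma \ref{lem:rf} applies to $L*_HL'$.

Regard $L$ as the fundamental group of a path of groups with vertex groups $E_0,V_1,\dots,V_m,E_m$ and edge groups $E_0,\dots,E_m$. Let $T$ be its Bass--Serre tree. It contains a segment $\sigma$ with $m+1$ edges, whose stabilizers are $E_0,\dots,E_m$ in this order, and there is an $L$-invariant retraction $\pi:T\to\sigma$. In particular, if an element of $L$ sends a point of $\sigma$ into $\sigma$, then it fixes that point. The assumption on the width gives:
\begin{equation}\label{eq:rigid}
\text{an element of $L$ fixing $k+1$ consecutive edges of $\sigma$ lies in $D$.}
\end{equation}
Define $T'$ and $\sigma'$ from $L'$ in the same way. The segment $\sigma'$ has $N-m+1$ edges. We will use only that $\sigma$ has at least $2k+1$ edges, so everything we prove about $T$ holds for $T'$ as well.

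Call an element of $E_0\setminus D$ or of $E_m\setminus D$ a \emph{syllable}. For a syllable $g$, the set $\sigma\cap g\sigma$ consists of the points of $\sigma$ fixed by $g$. It is an initial segment of $\sigma$ if $g\in E_0$, and a terminal segment if $g\in E_m$. Let $d(g)\geq1$ be its number of edges, and let $d'(g)\geq1$ be the corresponding number for $\sigma'$. The edges fixed by $g$ in $\sigma$ and in $\sigma'$ give two runs, which start at $g$ and go around the circle in opposite directions. Together they form a run of length $d(g)+d'(g)-1$. Since $g\notin D$,
\begin{equation}\label{eq:overlap}
d(g)+d'(g)\leq k+1.
\end{equation}
In particular, $d(g)\leq k$ and $d'(g)\leq k$.

Let $(g_j)$ be a sequence of syllables, taken alternately from $E_0$ and $E_m$. Define $h_j\in L$ by $h_0=1$ and $h_j=h_{j-1}g_j$, and put $\sigma_j=h_j\sigma$. Then $\sigma_j$ meets $\sigma_{j-1}$ in $d(g_j)$ edges at one of its ends, and meets $\sigma_{j+1}$ in $d(g_{j+1})$ edges at the other. Let $\mu_j$ be the segment formed by the remaining edges of $\sigma_j$. Its number of edges is
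\begin{equation}\label{eq:middle}
|\mu_j|=m+1-d(g_j)-d(g_{j+1})\geq1.
\end{equation}
For a finite sequence $g_1,\dots,g_n$, we define $\mu_0$ and $\mu_n$ by removing just the one overlap. The segments $\mu_{j-1}$ and $\mu_j$ have a common endpoint, the vertex at which $\sigma_{j-1}$ and $\sigma_j$ separate. They leave it along distinct edges with the same image under $\pi$. Hence:
\begin{itemize}
\item[$(*)$] The concatenation of the $\mu_j$ is a geodesic in $T$, and the $\mu_j$ are exactly its maximal subsegments on which $\pi$ is injective.
\end{itemize}

\begin{claim}
The homomorphisms $H\to L$ and $H\to L'$ are injective.
\end{claim}

\begin{proof}[Proof of claim]
They are injective on $D$. Any other element of $H$ is an alternating product $g_1\cdots g_n$ of syllables, with $n\geq1$. If its image in $L$ were trivial, we would have $\sigma_n=\sigma_0=\sigma$. The geodesic $\mu_0\cdots\mu_n$ would then have both endpoints in $\sigma$, and so would lie in $\sigma$. But $\mu_1$ has no edge in $\sigma$. The same argument applies to $L'$.
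\end{proof}

We can therefore regard $H$ as a subgroup of both $L$ and $L'$. The next claim is where we use that $N>4k$.

\begin{claim}
If $x\in L\setminus H$ and $y\in L'\setminus H$, then $H\cap xHx^{-1}\cap yHy^{-1}$ is finite.
\end{claim}

\begin{proof}[Proof of claim]
An element of infinite order in $H$ is conjugate in $H$ to an alternating product $g_1\cdots g_{2q}$ of syllables, with $q\geq1$. Extend such a sequence periodically to $(g_j)_{j\in\Z}$. The product $g_1\cdots g_{2q}$ sends $\mu_j$ to $\mu_{j+2q}$, so by $(*)$ its axis in $T$ is the concatenation of all the $\mu_j$. Conjugating back, we obtain:
\begin{itemize}
\item[$(**)$] If $h\in H$ has infinite order, then every segment of its axis on which $\pi$ is injective lies in an $H$-translate of $\sigma$.
\end{itemize}

Suppose that the intersection in the claim is infinite. Then it contains an element $h$ of infinite order. Conjugating $h$ by an element of $H$, and multiplying $x$ and $y$ on the left by the same element, we may assume that $h=g_1\cdots g_{2q}$ is as above. Let $\mu_0\subseteq\sigma$ and $\mu'_0\subseteq\sigma'$ be the corresponding segments of its axes in $T$ and $T'$. By \eqref{eq:middle}, its analogue for $T'$, and \eqref{eq:overlap},
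\[
|\mu_0|+|\mu'_0|\geq(m+1)+(N-m+1)-2(k+1)=N-2k\geq2k+1.
\]
So one of these two segments has at least $k+1$ edges.

Suppose that $\mu_0$ does. The element $x^{-1}hx$ lies in $H$, and $x^{-1}\mu_0$ is a segment of its axis on which $\pi$ is injective. By $(**)$, there is $t\in H$ with $x^{-1}\mu_0\subseteq t\sigma$. Then $(xt)^{-1}$ sends $\mu_0\subseteq\sigma$ into $\sigma$, so it fixes $\mu_0$ pointwise. By \eqref{eq:rigid}, $xt\in D$, and so $x\in H$, a contradiction. If instead $\mu'_0$ has at least $k+1$ edges, the same argument in $T'$ gives $y\in H$.
\end{proof}

The group $G=L*_HL'$ is a completion of the circle, and it is residually finite by Lemma \ref{lem:rf}. Since $\bigcup_iV_i$ is a finite subset of $G$, it maps injectively to some finite quotient of $G$. This quotient is a finite completion.
\end{proof}

It remains to extract a circle of small width from a long sequence.

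\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Suppose first that $\lambda>\beth_{2k-1}$. Color each increasing $2k$-tuple of indices by the $\equiv$-class of the concatenation of the corresponding terms. There are countably many colors, so the Erd\H{o}s--Rado theorem gives an infinite homogeneous subsequence. We rename it $(a_i)_{i<\omega}$. For a finite set $I\subseteq\omega$, let $a_I$ be the concatenation of the $a_i$, $i\in I$, in increasing order. Then $a_I\equiv a_J$ whenever $|I|=|J|\leq2k$.

Call a group word $s$ \emph{constant} if $s(a_I)$ has the same value for all $I$ of size $k$, and let $D$ be the set of values of constant words. For each $I$ of size $k$, $D$ is a subgroup of $\langle a_I\rangle$. The isomorphisms $a_I\mapsto a_J$ between these groups fix $D$ pointwise.

\begin{claim}\label{claim:root}
If $|I|=|J|=k$ and $\max I<\min J$, then $\langle a_I\rangle\cap\langle a_J\rangle=D$.
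\end{claim}

\begin{proof}[Proof of claim]
Suppose that $s(a_I)=t(a_J)$. Given $I',I''$ of size $k$, choose $J'$ of size $k$ above both. By homogeneity, $s(a_{I'})=t(a_{J'})=s(a_{I''})$. So $s$ is constant.
\end{proof}

For $i\in\Z/N$, let $V_i$ be a copy of $\langle a_0,\dots,a_k\rangle$ whose generating tuples are named $b_i,\dots,b_{i+k}$. Let $E_i$ be a copy of $\langle a_1,\dots,a_k\rangle$ whose generating tuples are named $b_{i+1},\dots,b_{i+k}$. Matching names gives embeddings $V_i\hookleftarrow E_i\hookrightarrow V_{i+1}$, and they respect $D$. So we have a circle of finite groups.

Consider a run $g_i,\dots,g_{i+k}$. Sending $b_{i+j}$ to $a_j$, for $1\leq j\leq2k$, embeds each of $V_{i+1},\dots,V_{i+k}$ in the original group, and these embeddings agree on the groups $E_j$ between them. So $g_i$ and $g_{i+k}$ have the same image, which lies in
$\langle a_1,\dots,a_k\rangle\cap\langle a_{k+1},\dots,a_{2k}\rangle$.
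By Claim \ref{claim:root}, the run lies in $D$. Thus the circle has width at most $k$.

By Proposition \ref{prop:circle}, the circle has a finite completion. The name $b_i$ occurs in $V_{i-k},\dots,V_i$ and in the groups $E_j$ between them, so it denotes a single tuple of the completion. Since $V_i$ is embedded, $b_ib_{i+j}\equiv a_0a_j\equiv a_0a_1$ for $1\leq j\leq k$.

Now suppose that $k=1$ and $\lambda$ is uncountable. By the $\Delta$-system lemma, we may pass to an uncountable subsequence in which the finite groups $\langle a_\alpha\rangle$ have a constant pairwise intersection $D$, and all the $a_\alpha$ are $\equiv$-equivalent to one tuple $a$. The isomorphisms $a_\alpha\mapsto a$ have only finitely many restrictions to $D$. So for some $\alpha<\beta$, the isomorphism $a_\alpha\mapsto a_\beta$ fixes $D$ pointwise. Define the circle as above, with $a_\alpha,a_\beta$ in place of $a_0,a_1$. It has width at most $1$, since $\langle a_\alpha\rangle\cap\langle a_\beta\rangle=D$, and we conclude as before.
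\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:sop4}, $\mathcal K_{\mathrm{lf}}$ has $\SOP_4$, and has $\SOP_r$ for $3\leq r\leq4$. Let $N>4k$, and let $\varphi(x,y)=\exists w\,\psi(x,y,w)$, with $\psi$ quantifier-free, have chains of every length in locally finite groups. Apply Theorem \ref{thm:cycles} to a long enough chain, obtaining $\alpha<\beta$ and tuples $b_i$ in a finite group $F$.

The tuples $a_\alpha,a_\beta$ and a witness to $\varphi(a_\alpha,a_\beta)$ generate a finite group $W$. For each $i\in\Z/N$ and $1\leq j\leq k$, amalgamate a copy of $W$ with $F$ along the isomorphism $a_\alpha a_\beta\mapsto b_ib_{i+j}$. The result is virtually free, so it has a finite quotient in which $F$ and all the copies of $W$ embed. In this quotient, the $b_i$ form an $(N,k)$-cycle for $\varphi$. So $\mathcal K_{\mathrm{lf}}$ is $\NSOP_r$ for all $r>4$, and in particular is $\NSOP_5$.
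\end{proof}

\subsection{Invariant relations and other classes of groups}

The restriction to existential formulas disappears in the existentially closed members of $\mathcal K_{\mathrm{lf}}$. These are the \emph{universal locally finite groups}: the locally finite groups that contain a copy of every finite group, and in which every isomorphism between finite subgroups is induced by a conjugation (\cite{Hal59}, \cite{MS76}).

\begin{cor}
Let $G$ be a universal locally finite group, and let $R(x,y)$ be a conjugation-invariant relation between finite tuples of $G$, for example one defined by a formula of $\mathcal L_{\infty,\omega}$ without parameters. If $R$ has an uncountable chain, then it has an $n$-cycle in $G$ for every $n\geq5$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:cycles} with $k=1$ and $N=n$, and embed the resulting finite group in $G$. Each $b_ib_{i+1}$ is then conjugate to $a_\alpha a_\beta$.
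\end{proof}

Neither bound in the corollary can be lowered. Theorem \ref{thm:sop4} excludes $n=4$, since every locally finite group embeds in a universal one. The relation ``$x$ has smaller order than $y$'' has an infinite chain and no cycles.

The two halves of Theorem \ref{thm:sop4} leave room for many classes between them. The group $C_3*C_3$ contains a non-abelian free group, while locally finite groups are periodic and amenable. So we obtain the following, which shows that the theorem of Shelah and Usvyatsov depends on the presence of free subgroups.

\begin{cor}\label{cor:amenable}
Let $\mathcal K$ be a class of groups that contains all locally finite $3$-groups, and none of whose members has a non-abelian free subgroup. Then $\mathcal K$ has $\SOP_4$. In particular, the class of periodic groups and the class of amenable groups have $\SOP_4$.
\end{cor}

\begin{remark}
The upper bound does not pass to $p$-groups. Indeed, $\rho(c,e;c',e')$ implies $c'=(e')^{-1}ce'c^{-1}$. Going repeatedly around any cycle for the formula $\varphi$ of Theorem \ref{thm:sop4}, we see that the coordinate $c_0$ of any of its terms lies in every term of the lower central series of the group generated by the cycle. In a nilpotent group this gives $c_0=1$, which $\varphi$ forbids. So the class of locally finite $p$-groups has $\SOP_n$ for every $n$.
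\end{remark}

Our proof of the upper bound uses that the groups $V_i$ are finite, and it does not apply to the classes in Corollary \ref{cor:amenable}.

\begin{question}
Is the class of periodic groups, or the class of amenable groups, $\NSOP_n$ for some $n$?
\end{question}

\end{document}
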